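\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Saturation of coronas by successive lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah and Hart proved that the corona of a $\sigma$-unital C*-algebra is
countably degree-1 saturated. We give a short proof that uses neither
quasicentral approximate units nor partitions of unity. By the Hahn--Banach
theorem, if a finite system of strict degree-1 inequalities is solvable in a
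C*-algebra, then all of its solutions in a quotient lift to solutions.
A consistent type is realized by a strict limit of such lifts. The same use of
the Hahn--Banach theorem reduces the applications of saturation, including
Kasparov's Technical Theorem, to naming an element of the second dual.
\end{abstract}

\maketitle

The purpose of this note is to simplify the proof of the following theorem of
Farah and Hart (\cite[Theorems~1 and~1.4]{FH}). Ultraproducts are taken along
nonprincipal ultrafilters on $\bbN$, and the remaining terms are defined in
\S\ref{S.Intro} and \S\ref{S.App}.

\begin{thm}\label{T0}
Let $C$ be one of the following C*-algebras:
\begin{enumerate}
\item\label{c1} the corona of a $\sigma$-unital C*-algebra,
\item\label{c2} an ultraproduct of C*-algebras, in particular an ultrapower,
\item\label{c3} $\prod_n A_n/\bigoplus_n A_n$, where the $A_n$ are unital,
\item\label{c4} the relative commutant of a separable subalgebra in one of the above.
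\end{enumerate}
Then $C$ is countably degree-1 saturated. Moreover, $C$ satisfies the
conclusion of Kasparov's Technical Theorem, is an SAW*-algebra, is
$\sigma$-sub-Stonean, and has AA-CRISP, and each derivation of a separable
subalgebra of $C$ is implemented by an element of $C$.
\end{thm}

\begin{proof}
Saturation in case \eqref{c1} is Theorem~\ref{T1}. This includes \eqref{c3},
which is the corona of $\bigoplus_n A_n$. Cases \eqref{c2} and \eqref{c4} are
Lemma~\ref{L.perm}. The five properties are derived from saturation in
Propositions~\ref{P.KTT}--\ref{P.der}.
\end{proof}

The substance of the theorem is case \eqref{c1}. Its entire proof consists of
Lemma~\ref{L.HB}, Lemma~\ref{L.lift} and the recursion in \S\ref{S.deg1}.

\subsection*{Organization of the paper}
Definitions, a comparison with earlier proofs, and the convexity lemma are in
\S\ref{S.Intro}. Consequences of saturation are treated in \S\ref{S.App}.
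Saturation of coronas is proved in \S\ref{S.Proofs}, which does not depend on
\S\ref{S.App}. Two examples in \S\ref{S.Limiting} delimit the method, and
\S\ref{S.Concluding} records where each hypothesis is used.

\section{Introduction}\label{S.Intro}

Subalgebras are C*-subalgebras, ideals are closed and two-sided, and
$\bbN=\{1,2,\dots\}$. Let $\tilde C$ be $C$ if $C$ is unital and the
unitization of $C$ otherwise. A \emph{degree-1 *-polynomial over $C$} in the
variables $\bar x=(x_j)_{j\in\bbN}$ is a finite sum of terms $ax_jb$,
$ax_j^*b$ and $a$, with $a,b\in\tilde C$. (In \cite{FH} the coefficients lie
in $C$. Allowing $\tilde C$ can only strengthen the property defined next.)
For $K\subseteq\bbR$ put $(K)_\e=\{t:\dist(t,K)\le\e\}$.

\begin{definition}[\cite{FH}]
A \emph{degree-1 type} over $C$ is a sequence of conditions
$\|P_k(\bar x)\|\in K_k$, where $P_k$ is a degree-1 *-polynomial over $C$ and
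$K_k\subseteq\bbR$ is compact. It is \emph{consistent} if for each $n$ there is
a sequence $\bar b^n$ of contractions in $C$ with
$\|P_k(\bar b^n)\|\in(K_k)_{1/n}$ for $k\le n$. It is \emph{realized} if some
sequence of contractions in $C$ satisfies all the conditions. The algebra $C$
is \emph{countably degree-1 saturated} if it realizes all consistent degree-1
types. Allowing *-polynomials of every degree defines \emph{countable
quantifier-free saturation}.
\end{definition}

We write $M(A)$ for the multiplier algebra of $A$ and $C(A)=M(A)/A$ for its
corona.

\begin{theorem}[{\cite[Theorem~1.4]{FH}}]\label{T1}
The corona of every $\sigma$-unital C*-algebra is countably degree-1 saturated.
\end{theorem}

The argument also yields the other saturation theorem of \cite{FH}.

\begin{theorem}[{\cite[Theorem~1.6]{FH}}]\label{T2}
Let $A$ be $\sigma$-unital. Suppose that for each separable subalgebra $B$ of
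$M(A)$ some approximate unit of projections in $A$ asymptotically commutes with
$B$. Then $C(A)$ is countably quantifier-free saturated.
\end{theorem}

The proofs of Theorem~\ref{T1} known to us all follow the plan of \cite{FH}.
One takes a quasicentral approximate unit $(e_n)$, sets
$f_n=(e_{n+1}-e_n)^{1/2}$, and glues lifts $\bar v^n$ of the approximate
solutions into $\sum_n f_n\bar v^nf_n$. It is then necessary to control the
commutators of the $f_n$, to move polynomials through the series, and to
estimate the norm of the sum modulo $A$ from both sides. The last step is
delicate. Eagle and Vignati found an error in one of the estimates in
\cite{FH} and gave a proof that avoids it (\cite[Theorem~3.8]{EV}). The same
plan is carried out in the textbook proof \cite[Theorem~15.1.5]{Fa} and, for
certain relatives of the Calkin algebra, in \cite[Theorem~3.3]{Vo}.

We do no gluing. Each approximate solution is lifted in turn, subject to
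finitely many inequalities inherited from the earlier lifts, and these
inequalities already assert the required norm estimates.

The tools are old. Lemma~\ref{L.HB} is the familiar convexity argument by which
quasicentral approximate units are themselves constructed (\cite{Ar},
\cite{AP}). Lemma~\ref{L.lift} is a variant of the ball intersection property
of M-ideals (\cite{AE}). Lifts obeying norm inequalities were obtained by
successive correction in \cite{AP} and \cite{LS}, and Arveson used a recursion
of this kind to lift limits of completely positive maps (\cite{Ar}). What
appears to be new is the recursion in \S\ref{S.deg1}, which derives saturation
from a lifting statement about finitely many inequalities.

A \emph{system} over a unital C*-algebra $M$ is a finite set of strict
inequalities $\|P(\bar x)\|<s$, where each $P$ is a degree-1 *-polynomial over
$M$. Solutions of a system need not be contractions.

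\begin{lemma}\label{L.HB}
Let $F$ be a system over $M$ in the variables $x_1,\dots,x_n$, and let
$S\subseteq M^n$ be convex. If the weak*-closure of $S$ in $(M^{**})^n$
contains a solution of $F$, then so does $S$.
\end{lemma}

\begin{proof}
Let $F$ consist of $\|P_i(\bar x)\|<s_i$ for $i\le k$, and put
$T(\bar x)=(P_i(\bar x)/s_i)_{i\le k}$. Then $F$ says that $\|T(\bar x)\|<1$ in
the maximum norm. Since the $P_i$ have degree 1, the map
$T\colon(M^{**})^n\to(M^k)^{**}$ is real-affine and weak*-continuous. If the
convex set $T(S)$ misses the open unit ball of $M^k$, the Hahn--Banach theorem
gives a functional $\varphi$ on $M^k$ of norm one with
$\operatorname{Re}\varphi\circ T\ge1$ on $S$. This inequality persists on the
weak*-closure of $S$, which therefore contains no solution.
\end{proof}

\section{Applications}\label{S.App}

\subsection{Ultraproducts and relative commutants}
These two cases are routine, and we include the usual arguments for
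completeness.

\begin{lemma}\label{L.perm}
Ultraproducts are countably degree-1 saturated. If $C$ is countably degree-1
saturated and $B\subseteq C$ is a separable subalgebra, then $B'\cap C$ is
countably degree-1 saturated.
\end{lemma}

\begin{proof}
Let $\bar b^n$ witness the consistency of a type $\|P_k(\bar x)\|\in K_k$ over
$\prod_{\cU}A_i$. Represent the coefficients by bounded sequences, obtaining
polynomials $P_{k,i}$ over $A_i$, and represent $\bar b^n$ by contractions
$\bar b^n_i$ in $A_i$. The set
\[
U_n=\{i\ge n:\|P_{k,i}(\bar b^n_i)\|\in(K_k)_{2/n}\text{ for all }k\le n\}
\]
belongs to $\cU$. Let $n(i)$ be the largest $n$ with $i\in U_n$, or $1$ if
there is none. Then $n(i)\to\infty$ along $\cU$, so $(\bar b_i^{n(i)})_i$
realizes the type.

A consistent type over $B'\cap C$ is a consistent type over $C$. (If
$B'\cap C$ is not unital, adjoin the unit of $\tilde C$.) It stays consistent
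when we add $\|[x_j,b]\|=0$ for all $j$ and all $b$ in a countable dense subset
of $B$. A realization of the enlarged type lies in $B'\cap C$.
\end{proof}

\subsection{Solutions in the second dual}
For the rest of \S\ref{S.App}, $C$ is a countably degree-1 saturated
C*-algebra. We regard $C^{**}$ as a subalgebra of $\tilde C^{**}$.

\begin{lemma}\label{L.dual}
Let $P_k(x)$ be degree-1 *-polynomials over $C$ and let $r_k\ge0$, for
$k\in\bbN$. If the inequalities $\|P_k(x)\|\le r_k$ have a common solution $u$
in $C^{**}$, then they have one in $C$.
\end{lemma}

\begin{proof}
Rescale the variable so that $\|u\|\le1$. By Goldstine's theorem, $u$ is in
the weak*-closure of the unit ball $S$ of $C$. For each $n$, Lemma~\ref{L.HB}
gives $b\in S$ with $\|P_k(b)\|<r_k+1/n$ for $k\le n$. Hence the type
$\|P_k(x)\|\in[0,r_k]$ is consistent, and so it is realized.
\end{proof}

The lemma covers degree-1 equations, by taking $r_k=0$. It also covers
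conditions $0\le P(x)\le1$, since such a condition amounts to $P(x)=P(x)^*$
and $\|1-2P(x)\|\le1$.

\subsection{The five properties}
Each proposition below spells out one of the properties in Theorem~\ref{T0}.
For coronas and ultrapowers they go back to \cite{Hi}, \cite{Pe} and
\cite{Ki}, and their derivation from saturation is due to \cite{FH}.

\begin{prop}[Kasparov's Technical Theorem]\label{P.KTT}
Let $A,B$ be $\sigma$-unital subalgebras of $C$ with $AB=\{0\}$, and let $D$ be
a separable subalgebra with $[d,B]\subseteq B$ for all $d\in D$. Then some
positive contraction $c\in D'\cap C$ satisfies $bc=b$ for all $b\in B$ and
$ca=0$ for all $a\in A$.
\end{prop}

\begin{proof}
Let $p\in C^{**}$ be the weak*-limit of an approximate unit of $B$. It is a
projection that acts as a unit on $B$ and annihilates $A$. For $d\in D$ and
$b\in B$, the relation $db-bd\in B$ gives $(1-p)db=0=bd(1-p)$. Letting $b$
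tend to $p$ we get $dp=pdp=pd$. Choose strictly positive $a_0\in A$ and
$b_0\in B$ and a dense sequence $(d_n)$ in $D$. Then $p$ solves
\[
0\le x\le1,\qquad b_0x=b_0,\qquad xa_0=0,\qquad [x,d_n]=0\quad(n\in\bbN).
\]
Lemma~\ref{L.dual} gives a solution $c\in C$. It is as required, because
$Bb_0$ is dense in $B$ and $a_0A$ is dense in $A$.
\end{proof}

\begin{prop}[SAW*]
Two $\sigma$-unital subalgebras $A,B$ of $C$ satisfy $AB=\{0\}$ if and only if
some positive $c\in C$ satisfies $cbc=b$ for all $b\in B$ and $ca=0$ for all
$a\in A$.
\end{prop}

\begin{proof}
Such a $c$ gives $ba=cbca=0$, and hence $AB=\{0\}$. For the converse take
$D=\{0\}$ in Proposition~\ref{P.KTT}.
\end{proof}

The hypothesis $bc=0$ in the next statement is left implicit in \cite{FH}. It
is automatic when $1\in D$, and it is forced by the conclusion.

\begin{prop}[$\sigma$-sub-Stonean]
Let $D$ be a separable subalgebra of $C$, and let $b,c\in C$ be positive with
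$bc=0$ and $bDc=\{0\}$. Then there are positive contractions $f,g\in D'\cap C$
with $fg=0$, $fb=b$ and $gc=c$.
\end{prop}

\begin{proof}
The ideal generated by $b$ in $C^*(D,b)$ and the ideal generated by $c$ in
$C^*(D,c)$ are separable, orthogonal, and invariant under commutators with $D$.
Two applications of Proposition~\ref{P.KTT} give positive contractions
$s,t\in D'\cap C$ with $sb=b$, $tc=c$ and $sc=tb=0$. Then $v=s-t$ is a
self-adjoint contraction with $vb=b$ and $vc=-c$. Take $f=v_+$ and $g=v_-$.
\end{proof}

\begin{prop}[AA-CRISP]
Let $0\le a_n\le a_{n+1}\le b_{n+1}\le b_n$ in $C$ for all $n$, and let
$D\subseteq C$ be a separable set with $\|[a_n,d]\|\to0$ for all $d\in D$. Then
some $c\in D'\cap C$ satisfies $a_n\le c\le b_n$ for all $n$.
\end{prop}

\begin{proof}
We may assume $\|b_1\|\le1$. Let $(d_n)$ be dense in $D$. The weak*-limit of
$(a_n)$ in $C^{**}$ solves $0\le x-a_n\le1$, $0\le b_n-x\le1$ and $[x,d_n]=0$
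for all $n$. Apply Lemma~\ref{L.dual}.
\end{proof}

\begin{prop}[Derivations]\label{P.der}
If $\delta$ is a derivation of a separable subalgebra $B$ of $C$, then some
$c\in C$ satisfies $\delta(b)=[c,b]$ for all $b\in B$.
\end{prop}

\begin{proof}
By the theorems of Sakai and Kadison (\cite[\S4.1]{Sa}), every derivation of a
C*-algebra $B$ has the form $b\mapsto[u,b]$ with $u\in B^{**}$. Apply
Lemma~\ref{L.dual} to the equations $[x,b_n]=\delta(b_n)$, where $(b_n)$ is
dense in $B$.
\end{proof}

\section{Proofs}\label{S.Proofs}

Let $A$ be an ideal in a unital C*-algebra $M$, with quotient map $\pi$.
Applying $\pi$ to the coefficients of a polynomial $P$, or of a system $F$,
gives a polynomial $\dot P$, or a system $\dot F$, over $M/A$.

\subsection{Lifting}

\begin{lemma}\label{L.lift}
If a system $F$ has a solution in $M$, then every solution of $\dot F$ in
$M/A$ lifts to a solution of $F$.
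\end{lemma}

\begin{proof}
Only finitely many variables, say $x_1,\dots,x_n$, occur in $F$, and the others
may be lifted arbitrarily. Let $\bar y\in M^n$ solve $F$, and let
$\bar v\in M^n$ be any lift of a given solution of $\dot F$. The weak*-closure
of $A$ in $M^{**}$ is $zM^{**}$ for a central projection $z$. As $1-z$
annihilates $A$, we have $\|(1-z)c\|\le\|\pi(c)\|$ for $c\in M$. Put
\[
\bar u=z\bar y+(1-z)\bar v=\bar v+z(\bar y-\bar v).
\]
For each inequality $\|P(\bar x)\|<s$ in $F$,
\[
\|P(\bar u)\|=\|zP(\bar y)+(1-z)P(\bar v)\|
\le\max\bigl(\|P(\bar y)\|,\|\pi(P(\bar v))\|\bigr)<s.
\]
So $\bar u$ solves $F$, and it lies in the weak*-closure of the convex set
$\bar v+A^n$. By Lemma~\ref{L.HB}, that set contains a solution.
\end{proof}

\subsection{Degree-1 saturation}\label{S.deg1}
Now let $A$ be $\sigma$-unital and $M=M(A)$. Recall that $c_l\to c$
\emph{strictly} if $c_la\to ca$ and $ac_l\to ac$ for all $a\in A$. We use the
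standard facts that closed balls of $M$ are strictly complete, and that the
algebraic operations are strictly continuous on bounded sets (see \cite{Bu}).
Functional calculus on a strictly positive element gives an approximate unit
$(e_p)_{p\in\bbN}$ of positive contractions in $A$ with $e_pe_q=e_qe_p=e_p$ for
$p<q$. As for any approximate unit,
\begin{equation}\label{E.norms}
\|\pi(c)\|=\lim_p\|c(1-e_p)\|\quad\text{and}\quad\|c\|=\lim_q\|ce_q\|
\qquad(c\in M).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Write the given consistent type as $\|\dot P_k(\bar x)\|\in K_k$, with $P_k$
over $M$. We may assume that all $x_j$ and $x_j^*$ are among the $P_k$, with
$K_k=[0,1]$. Let $\bar b^n$ witness consistency. After passing to a
subsequence, $\|\dot P_k(\bar b^n)\|$ converges to some $r_k\in K_k$ for every
$k$. It suffices to find $\bar y$ in $M$ with $\|\pi(P_k(\bar y))\|=r_k$ for
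all $k$.

Call a system $F$ \emph{good} if it has a solution in $M$ and $\bar b^n$ solves
$\dot F$ for all large $n$. We construct good systems
$\emptyset=F_1\subseteq F_2\subseteq\cdots$. Given $F_m$, take $n$ so large
that $\bar b^n$ solves $\dot F_m$ and
$\bigl|\|\dot P_k(\bar b^n)\|-r_k\bigr|<1/m$ for $k\le m$. By
Lemma~\ref{L.lift}, $\bar b^n$ lifts to a solution $\bar y^m$ of $F_m$. By
\eqref{E.norms} we can choose first $p=p_m\ge m$ and then $q=q_m>p$ so that,
for $k\le m$,
\begin{equation}\label{E.choice}
r_k-\tfrac1m<\|P_k(\bar y^m)(1-e_p)e_q\|\le\|P_k(\bar y^m)(1-e_p)\|
<r_k+\tfrac1m.
\end{equation}
Form $F_{m+1}$ by adding to $F_m$, for $k\le m$, the inequalities
\begin{align}
\|P_k(\bar x)(1-e_p)\|&<r_k+\tfrac1m,\label{E.tail}\\
\|(P_k(\bar x)-P_k(\bar y^m))e_q\|&<\tfrac1m.\label{E.head}
\end{align}
They hold at $\bar y^m$, and modulo $A$ they read
$\|\dot P_k(\bar x)\|<r_k+1/m$ and $0<1/m$. Hence $F_{m+1}$ is good. Note that
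$\bar y^l$ solves $F_{m+1}$ whenever $l\ge m$.

Fix $k$ and put $c_l=P_k(\bar y^l)$. Since $c_l=c_l(1-e_p)+c_le_qe_p$ for
$p<q$, the two inequalities added at stage $k$ bound the sequence $(c_l)$, say
by $R$. For $a\in A$ and $l\ge m\ge k$, \eqref{E.head} gives
\[
\|(c_l-c_m)a\|\le\|a\|/m+2R\,\|a-e_{q_m}a\|,
\]
so $(c_la)_l$ is Cauchy. Taking $P_k=x_j$ and $P_k=x_j^*$, we see that
$(y^l_j)_l$ is bounded and strictly Cauchy. Let $y_j\in M$ be its strict limit.

Closed balls are strictly closed, so $\bar y$ satisfies every instance of
\eqref{E.tail} and \eqref{E.head} with $\le$ in place of $<$. Let $m\ge k$,
$p=p_m$ and $q=q_m$. As $e_p$ and $e_q$ commute, \eqref{E.choice} and
\eqref{E.head} give the first of the inequalities
\[
r_k-\tfrac2m\le\|P_k(\bar y)(1-e_p)e_q\|\le\|P_k(\bar y)(1-e_p)\|
\le r_k+\tfrac1m,
\]
and \eqref{E.tail} gives the last. Letting $m\to\infty$ and using
\eqref{E.norms}, we obtain $\|\pi(P_k(\bar y))\|=r_k$.
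\end{proof}

\subsection{Quantifier-free saturation}

\begin{proof}[Proof of Theorem~\ref{T2}]
The preceding proof refers to the degree only through Lemma~\ref{L.lift}. It is
therefore enough to prove that lemma, for $M=M(A)$, when $F$ contains
*-polynomials of any degree. Take $\bar y$ and $\bar v$ as in its proof. Let
$(z_\lambda)$ be an approximate unit of projections in $A$ that asymptotically
commutes with $\bar y$, $\bar v$ and the coefficients of $F$. Then
$\bar u_\lambda=z_\lambda\bar y+(1-z_\lambda)\bar v$ lies in $\bar v+A^n$, and
for each inequality $\|P(\bar x)\|<s$ in $F$ we have
\[
\|P(\bar u_\lambda)-z_\lambda P(\bar y)z_\lambda
-(1-z_\lambda)P(\bar v)(1-z_\lambda)\|\to0.
\]
The two subtracted terms lie in orthogonal corners, so
\[
\limsup_\lambda\|P(\bar u_\lambda)\|
\le\max\bigl(\|P(\bar y)\|,\|\pi(P(\bar v))\|\bigr)<s.
\]
Thus $\bar u_\lambda$ solves $F$ for large $\lambda$.
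\end{proof}

\section{Limiting examples}\label{S.Limiting}

Let $M=\cB(\ell_2)$, let $A$ be the ideal of compact operators, and let $w$ be
the unilateral shift. The system
\[
\|wx-1\|<1,\qquad\|xw-1\|<1
\]
is solved by $\pi(w^*)$ in the Calkin algebra. It has no solution in $M$,
because $w$ is not invertible. So solvability in $M$ has to be assumed in
Lemma~\ref{L.lift}.

The lemma also fails in degree 2. The inequalities
\[
\|x^*x-1\|<1,\qquad\|xx^*-1\|<1
\]
are solved by $1$ in $M$ and by $\pi(w)$ in $M/A$. Every solution in $M$ is
invertible, whereas every lift of $\pi(w)$ has Fredholm index $-1$. This is in
line with Phillips's result that the Calkin algebra is not countably
quantifier-free saturated (\cite[Proposition~4.2]{FH}).

\section{Concluding remarks}\label{S.Concluding}

The two hypotheses of Theorem~\ref{T1} are used in separate places. The
restriction to degree 1 serves only to make $T(S)$ convex and $T$
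weak*-continuous in Lemma~\ref{L.HB}, and the resulting Lemma~\ref{L.lift}
holds for every ideal in every unital C*-algebra. The assumptions that $A$ is
$\sigma$-unital and that $M=M(A)$ enter only in the recursion, which is
indifferent to the degree. Consequently, the recursion proves countable
quantifier-free saturation of $C(A)$ for any $\sigma$-unital $A$ for which
Lemma~\ref{L.lift} holds in all degrees.

\end{document}
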